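# Cloaking by anomalous localized resonance in three-dimensional elastostatics with fixed isotropic materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Li and Liu obtained cloaking by anomalous localized resonance for the three-dimensional Lamé system by retuning the materials as the loss tends to zero. Their proof covers toroidal sources and gives blow-up along a sequence of losses. We construct a fixed arrangement of concentric homogeneous isotropic layers that works for all sources and has any prescribed critical radius. The dissipated energy tends to infinity if the potential of the source has no finite-energy extension to the critical ball, and is bounded otherwise. The far field is always bounded. The structure has infinitely many layers, and we prove that this is necessary.

## 1. Introduction

### Setting

Let $e(u)$ be the symmetric gradient. An isotropic tensor $Ce=\lambda(\operatorname{tr}e)I+2\mu e$ is *strongly convex* if $\mu>0$ and $3\lambda+2\mu>0$. Let $\delta\in(0,1]$ be the loss. A *material* is a constant tensor $z\tilde C$, where $\tilde C$ is isotropic and strongly convex, and either $z=1$ (a positive material) or $z=-c+i\delta$ with $c>0$ (a negative material).

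A *layering* of the ball $B_{r_e}\subset\mathbb R^3$ is a partition into concentric layers, each filled with one of finitely many materials. Either there are finitely many layers, the innermost being a ball, or the radii decrease to $0$. **The radii, the tensors $\tilde C$ and the constants $c$ do not depend on $\delta$.** The exterior is filled with a positive material $C$, called the matrix. We write $C_\delta(x)$ for the resulting tensor.

A *source* is a compactly supported vector distribution $f$ in $\{|x|>r_e\}$. Let $F$ be its Kelvin potential, the decaying solution of $\operatorname{div}Ce(F)=f$. The displacement is $u_\delta=F+v_\delta$, where $v_\delta\in\dot H^1(\mathbb R^3)^3$ solves
$$\int C_\delta e(v_\delta):\overline{e(\varphi)}=\int_{B_{r_e}}(C-C_\delta)e(F):\overline{e(\varphi)}\qquad(\varphi\in \dot H^1(\mathbb R^3)^3).\tag{1}$$
Thus $\operatorname{div}C_\delta e(u_\delta)=f$. There are $\kappa,\kappa'>0$, depending only on the materials, such that
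$$\operatorname{Re}\big[(\kappa\delta-i)\,C_\delta e:\bar e\big]\ge\kappa'\delta|e|^2.\tag{2}$$
So (1) is uniquely solvable, by Korn's inequality and the Lax–Milgram lemma. The dissipated energy is
$$E_\delta=\operatorname{Im}\int_{B_{r_e}}C_\delta e(u_\delta):\overline{e(u_\delta)}.$$

*Cloaking by anomalous localized resonance* (CALR) occurs if $E_\delta\to\infty$ as $\delta\to0$ while $u_\delta$ stays bounded outside some ball [1, 2]. *Weak* CALR requires only $\limsup E_\delta=\infty$, with the same bound on $u_\delta$.

### Previous results

Deng, Li and Liu [3, Theorem 4.1] consider a core $B_{r_i}$ and a shell $B_{r_e}\setminus B_{r_i}$ with tensors
$$\frac{(n_0+2)^2}{(n_0-1)^2}\,C\qquad\text{and}\qquad\Big(-1-\frac3{n_0-1}+i\delta\Big)C .$$
They obtain weak CALR with critical radius $\sqrt{r_e^3/r_i}$. Their proof takes $n_0\approx\log\delta/\log(r_i/r_e)$, so the device changes with $\delta$. It also assumes that $F$ is toroidal, that is, built from one of the three families of vector spherical harmonics.

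Li, Li and Liu [4] allow the two Lamé parameters to be scaled independently, again for a special class of sources. Finite frequencies are treated in [5, 6], and resonances of finite multilayers in [7]. To my knowledge, all existing three-dimensional elastic CALR constructions tune the materials to the resonant mode.

In two dimensions, fixed materials suffice for elasticity [8] and for conductivity [1, 2]. For the conducting annulus, [2] proves weak CALR for every source whose potential does not extend to the critical disc. It proves the full limit under an additional gap condition on the Fourier coefficients. For three-dimensional conductivity, CALR fails for a homogeneous concentric core and shell [9], and holds for media built by folding or reflection [10, 11].

### New results

**Theorem 1.** *Let $C$ and $C'$ be strongly convex isotropic tensors, where $C'$ has first Lamé parameter $\lambda'>0$. Let $c>0$, $c\ne1$, and $0<r_e<r_*$. There is a layering of $B_{r_e}$ by the materials $C$, $C'$ and $(-c+i\delta)C'$ such that the following hold for every source $f$.*

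*(a) If $F|_{B_{r_e}}$ extends to an $H^1(B_{r_*})$ solution of $\operatorname{div}Ce(u)=0$, then $\sup_\delta E_\delta<\infty$.*

*(b) Otherwise $\lim_{\delta\to0}E_\delta=\infty$.*

*(c) In both cases $u_\delta-F$ is bounded on $\{|x|\ge r_*^2/r_e\}$, uniformly in $\delta$.*

If the matrix has positive Poisson ratio, that is, $\lambda>0$, one may take $C'=C$. The device then has just the two phases $C$ and $(-c+i\delta)C$.

**Corollary.** *For this layering, no source supported in $\{|x|>r_*\}$ resonates. CALR occurs for every source supported in $\{r_e<|x|<r_*\}$ whose support has connected complement and whose potential is not identically zero on that complement. This includes every nonzero finite sum of point forces and dipoles in that region.*

Some condition on the potential is unavoidable, since a source with $F=0$ on $B_{r_e}$ does not interact with the device.

**Theorem 2.** *(a) For a finite layering by any materials, weak CALR occurs for no source. More precisely, for each source and each $R>r_e$ there is $K$ such that*
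$$E_\delta\le K\Big(1+\sup_{|x|=R}|u_\delta-F|\Big)\qquad(0<\delta\le1).$$

*(b) For any layering, finite or infinite, by $C$ and $(-1+i\delta)C$, the energy $E_\delta$ is bounded whenever $F$ is toroidal in $B_{r_e}$.*

With $r_*=\sqrt{r_e^3/r_i}$, Theorem 1 gives the same critical radius as [3] and the same radius $r_e^2/r_i$ for the far-field bound. It improves [3] in four ways:

- The device does not depend on the loss.
- All sources are covered.
- The blow-up is a full limit, under a necessary and sufficient condition.
- The critical radius is arbitrary, and so is the contrast $c\ne1$.

The price is infinitely many layers, and Theorem 2(a) shows that this cannot be avoided. In particular, the core–shell geometry of [3] never cloaks with fixed materials. Theorem 2(b) shows that the two-phase statement fails for $c=1$: a point torque at $x_0$ with radial axis has a toroidal potential, proportional to $x\times\nabla|x-x_0|^{-1}$. Theorem 1 is an existence result and gives no rate of blow-up.

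### Method

We do not use accumulation of Neumann–Poincaré eigenvalues. Instead we treat the layer thicknesses as controls. This lets us prescribe the transfer matrices of finitely many modes while keeping all other modes nonresonant. Periodic repetition makes the chosen modes absorb energy in the lossless limit, and we then switch on the modes one at a time.

Two classical ideas are used. One is controllability on Lie groups by accessibility and recurrence [12, 13]. The other is that transfer matrices act nonexpansively on the Siegel half-space; see [14] for its use in spectral theory.

From now on $r_e=1$, and $K$ denotes constants that may change from line to line.

## 2. Separation of variables

Put $r=|x|$, $t=\log r$ and $\ell=\sqrt{n(n+1)}$. Let $Y$ run through a real orthonormal basis of spherical harmonics of degree $n$. Every field decomposes into components
$$T_n\ (n\ge1):\quad r^{-1/2}\,\xi(t)\,\ell^{-1}\hat x\times\nabla_SY,$$
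$$S_n\ (n\ge0):\quad r^{-1/2}\big(\xi_1(t)Y\hat x+\xi_2(t)\,\ell^{-1}\nabla_SY\big),$$
with $\xi_2$ omitted when $n=0$. We call $T_n$ and $S_n$ the *blocks* of degree $n$. The amplitude $\xi$ of a block $b$ has $d_b\in\{1,2\}$ entries. The $T_n$ are the toroidal blocks.

Distinct components $(b,Y)$ are orthogonal for the energy of any isotropic tensor on any concentric shell. The energy $\int Ce(u):\overline{e(u)}$ of one component is $\int\mathcal L\,dt$, where
$$\mathcal L=(\xi'-D\xi)^*P(\xi'-D\xi)+\xi^*Q\xi.$$
With $\nu=\lambda/(\lambda+2\mu)\in(-\frac12,1)$, the coefficients are
$$T_n:\quad P=\mu,\qquad D=\tfrac32,\qquad Q=\mu(\ell^2-2),$$
$$S_n:\quad P=\begin{pmatrix}\lambda+2\mu&0\\0&\mu\end{pmatrix},\qquad D=\begin{pmatrix}\frac12-2\nu&\nu\ell\\-\ell&\frac32\end{pmatrix},$$
$$\xi^*Q\xi=\mu(1+2\nu)|2\xi_1-\ell\xi_2|^2+\mu(\ell^2-2)|\xi_2|^2 .$$
These are the standard radial energy formulas [15, Ch. 8] after completing a square. We have $Q\ge0$, and $Q>0$ for $n\ge2$.

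In a material with multiplier $z$, put $\eta=zP(\xi'-D\xi)$. The Lamé system becomes
$$\binom{\xi}{\eta}'=X(z)\binom{\xi}{\eta},\qquad X(z)=\begin{pmatrix}D&z^{-1}P^{-1}\\ zQ&-D^T\end{pmatrix}.\tag{3}$$
The transmission conditions say that $(\xi,\eta)$ is continuous. The matrix $X(z)$ is Hamiltonian, and
$$\frac d{dt}\operatorname{Im}(\xi^*\eta)=(\operatorname{Im}z)\,\mathcal L\ge0.\tag{4}$$

### Solutions in one material

The eigenvalues of $X(1)$ are plus and minus the *exponents* of the block. These are $n+\frac12$ for $T_n$, the two numbers $n-\frac12$ and $n+\frac32$ for $S_n$ with $n\geq1$, and $\frac32$ for $S_0$. The smallest exponent $\sigma_b$ satisfies $\sigma_b\ge\max\{n-\frac12,\frac{n+1}4\}$.

Solutions regular at the origin satisfy $\eta=zZ^+\xi$. Solutions decaying at infinity satisfy $\eta=-zZ^-\xi$. The Dirichlet-to-Neumann matrices $Z^\pm$ are diagonal in an orthogonal basis that does not depend on the material:

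| Direction | $Z^+$ | $Z^-$ |
|---|---|---|
| $T_n$ | $\mu(n-1)$ | $\mu(n+2)$ |
| $(n,\ell)$ in $S_n$ | $2\mu(n-1)$ | $\mu\dfrac{(2n^2+1)\lambda+2(n^2+n+1)\mu}{(n+1)\lambda+(3n+2)\mu}$ |
| $(n+1,-\ell)$ in $S_n$ | $\mu\dfrac{(2n^2+4n+3)\lambda+2(n^2+n+1)\mu}{n\lambda+(3n+1)\mu}$ | $2\mu(n+2)$ |

Only the last row occurs for $n=0$. The table restates [3, Theorem 3.1 and its proof]. Indeed, on the unit sphere the single-layer operator is $-(Z^++Z^-)^{-1}$, and the Neumann–Poincaré operator is $\frac12(Z^--Z^+)(Z^++Z^-)^{-1}$. From the table,
$$0\le Z^+\le K(n+1),\qquad K^{-1}(n+1)\le Z^-\le K(n+1).$$

A regular solution satisfies $\xi'=\Lambda\xi$ with $\Lambda=D+P^{-1}Z^+$. This matrix has norm $O(n+1)$ and simple eigenvalues in $\{\sigma_b,\sigma_b+2\}$. Hence
$$e^{h\Lambda}=e^{h\sigma_b}\big[I+\tfrac12(e^{2h}-1)(\Lambda-\sigma_bI)\big].\tag{5}$$
The same formula applies to decaying solutions, with $t$ reversed. So following a regular solution inward, or a decaying solution outward, over a $t$-distance $h\ge0$ multiplies $|\xi|$ by at most
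$$K(n+1)e^{-\sigma_bh}.\tag{6}$$

### Reflection matrices

Using the matrices $Z^\pm$ of the matrix material $C$, put $N=Z^++Z^-$. Define coordinates $(p,q)$ by
$$\xi=N^{-1/2}(p-q),\qquad \eta=N^{-1/2}(Z^+p+Z^-q).\tag{7}$$
This change of variables is real symplectic, so $\operatorname{Im}\xi^*\eta=\operatorname{Im}p^*q$. In the material $C$, the vectors $p$ and $q$ are the amplitudes of the regular and decaying parts, and they also obey (6).

At $t=0$, a regular solution of amplitude $p$ has energy $p^*Z^+N^{-1}p\le|p|^2$ in $B_1$. A decaying solution of amplitude $q$ has energy $q^*Z^-N^{-1}q\ge|q|^2/K$ outside $B_1$.

Given a layering, solve (1) with $F$ a regular solution of type $(b,Y)$ and amplitude $p$ at $t=0$. Outside $B_1$, the field $v_\delta$ is a decaying solution of the same type. Write its amplitude as $q=w_b(\delta)p$, and call $w_b(\delta)$ the *reflection matrix*. By uniqueness in (1), its graph is exactly the set of Cauchy data at $t=0$ of $H^1(B_1)$ solutions of that type. Green's formula and (2) give
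$$w_b=w_b^T,\qquad E_\delta=\operatorname{Im}p^*w_b(\delta)p,\qquad\|w_b(\delta)\|\le K/\delta.\tag{8}$$

The potential $F$ of any source solves the homogeneous system in a ball larger than $B_1$. By (6), its amplitudes satisfy $|p_{b,Y}|\le Kr_1^{-n}$ for some $r_1>1$. By orthogonality,
$$E_\delta=\sum_{b,Y}\operatorname{Im}\,p_{b,Y}^*w_b(\delta)p_{b,Y}.\tag{9}$$
By (6) and the polynomial sup-norm bounds for vector spherical harmonics,
$$|v_\delta(x)|\le K\sum_b(n+1)^K\|w_b(\delta)\|\,(r_1|x|)^{-n}\qquad(|x|>1).\tag{10}$$

### Stacks

A *stack* is a finite sequence of layers with given materials and given thicknesses in $t$. Since (3) is autonomous, a stack may be placed at any radius.

For $0\le\delta\le1$, its transfer matrix $\Pi_b(\delta)$ maps the data $(p_{\rm in},q_{\rm in})$ on its inner face to the data $(p_{\rm out},q_{\rm out})$ on its outer face. This matrix is complex symplectic, smooth in $\delta$, and real at $\delta=0$. In terms of its four $d_b\times d_b$ submatrices, put
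$$\Phi_{b,\delta}(w)=(\Pi_{21}+\Pi_{22}w)(\Pi_{11}+\Pi_{12}w)^{-1}.$$
Wrapping the stack around a layering and rescaling changes the reflection matrix from $w$ to $\Phi_{b,\delta}(w)$.

Let $\mathfrak H_b=\{w=w^T:\operatorname{Im}w>0\}$ be the Siegel half-space of $d_b\times d_b$ matrices. By (4), $\Phi_{b,\delta}$ is a holomorphic self-map of $\mathfrak H_b$, and $\Phi_{b,0}$ is an automorphism.

Let $\operatorname{dist}$ be the Carathéodory distance on $\mathfrak H_b$. It induces the usual topology, because $\mathfrak H_b$ is biholomorphic to a bounded domain. Each $\Phi_{b,\delta}$ is nonexpansive for this distance, and each $\Phi_{b,0}$ is an isometry.

## 3. Two estimates

**Lemma 1 (high degrees).** *For each stack there is $K$, depending only on the materials and on a lower bound for the thicknesses, such that every solution in a block of degree $n\ge K$ satisfies*
$$|q_{\rm out}|+|p_{\rm in}|\le n^K\big(|p_{\rm out}|+|q_{\rm in}|\big)\qquad(0\le\delta\le1).$$
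*Likewise, each finite layering satisfies $\|w_b(\delta)\|\le n^K$ for $n\ge K$ and $0<\delta\le1$.*

*Proof.* Continue the stack by the material $C$ on both sides. Consider an interface with inner material $z_1C_1$ and outer material $z_2C_2$. On side $j$, split $\xi=A_j+B_j$ into its regular and decaying parts. The transmission conditions give $B_2=A_1+B_1-A_2$ and
$$(z_1Z_1^++z_2Z_2^-)A_1=z_2(Z_2^++Z_2^-)A_2+(z_1Z_1^--z_2Z_2^-)B_1.$$

The matrix on the left is diagonal in the basis of the table. The real part of each diagonal entry is a rational function of $n$ that does not depend on $\delta$. None of these functions vanishes identically. In the first two rows, $Z_1^+=0\ne Z_2^-$ at $n=1$. In the third row, $Z_2^-=0\ne Z_1^+$ at $n=-2$. Hence, for large $n$,
$$|A_1|+|B_2|\le n^K(|A_2|+|B_1|).$$

Let $M$ be the maximum of $|A_1|+|B_2|$ over all interfaces. Each $A_2$ or $B_1$ either comes from the data $p_{\rm out},q_{\rm in}$, or is the $A_1$ or $B_2$ of a neighbouring interface damped by (6). If all thicknesses are at least $h$, then
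$$M\le n^K\big(|p_{\rm out}|+|q_{\rm in}|+e^{-\sigma_bh}M\big).$$
For large $n$ the last term is absorbed into the left side. The argument for a finite layering is the same, with $B_1=0$ in the central ball. ∎

**Lemma 2 (screening).** *Fix a finite set of materials and $\delta_0,\varepsilon>0$. There is $\rho>0$ such that any two layerings that agree outside $B_\rho$ satisfy $\|w_b(\delta)-\tilde w_b(\delta)\|\le\varepsilon$ for all $b$ and all $\delta\in[\delta_0,1]$.*

*Proof.* Here constants depend only on the materials and $\delta_0$. Let $u$ and $\tilde u$ be the two total fields for an incident amplitude $p$. Put $I(r)=\int_{B_r}|e(u)|^2$. By (2), $I(1)\le K|p|^2$.

For $r\le\frac12$, test the equation for $u$ with $\psi(u-u_0)$. Here $\psi$ is a standard cutoff between $B_r$ and $B_{2r}$, and $u_0$ is the rigid motion given by the Korn–Poincaré inequality on $B_{2r}\setminus B_r$. By (2), we obtain $I(r)\le K(I(2r)-I(r))$.

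Thus $I(r)\le\frac K{K+1}I(2r)$, as in Widman's hole-filling argument. Iterating gives $I(\rho)\le K\rho^\gamma|p|^2$ for some $\gamma>0$.

The difference $u-\tilde u\in\dot H^1$ satisfies
$$\int\tilde C_\delta e(u-\tilde u):\overline{e(\varphi)}=\int_{B_\rho}(\tilde C_\delta-C_\delta)e(u):\overline{e(\varphi)}.$$
Therefore $|(w_b-\tilde w_b)p|^2\le K\|e(u-\tilde u)\|_{L^2}^2\le K\rho^\gamma|p|^2$. ∎

## 4. Prescribing transfer matrices

Assume the hypotheses of Theorem 1. Let $X_b^+=X(1)$ and $X_b^-=X(-c)$ be the matrices (3) for the tensor $C'$. Let $\mathfrak h_b\subset\mathfrak{sp}(2d_b,\mathbb R)$ be the Lie algebra they generate, and $H_b$ the corresponding connected Lie subgroup.

**Lemma 3.** *There are $n_1\ge2$ and distinct $\theta_1,\theta_2\in(0,1)$ such that, for every block of degree at least $n_1$:*

*(i) $\theta X_b^++(1-\theta)X_b^-$ has simple, purely imaginary eigenvalues for $\theta=\theta_1,\theta_2$;*

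*(ii) $\mathfrak h_b=\mathfrak{sp}(2d_b,\mathbb R)$.*

*Proof.* In this proof $\mu$ and $\nu$ refer to $C'$, so $0<\nu<1$. Both properties are open conditions on pairs of real Hamiltonian matrices. We may therefore substitute $\eta\mapsto\ell\eta$, divide the matrices by $\ell$, and check the properties in the limit $n\to\infty$.

Writing $\alpha,\beta$ in place of $z^{-1},z$, the limit systems are
$$T:\qquad \xi'=\alpha\eta/\mu,\qquad\eta'=\beta\mu\xi,$$
$$S:\qquad\begin{aligned}\xi_1'&=\nu\xi_2+\frac{\alpha(1-\nu)}{2\mu}\eta_1,&\qquad\eta_1'&=\eta_2,\\ \xi_2'&=-\xi_1+\frac\alpha\mu\eta_2,&\eta_2'&=2\beta\mu(1+\nu)\xi_2-\nu\eta_1.\end{aligned}$$
With $s=\alpha\beta$, their characteristic polynomials are
$$k^2-s\qquad\text{and}\qquad(k^2+\nu)^2-s(1+\nu)(2k^2-1+\nu).$$

(i) The convex combination has $\alpha=\theta-(1-\theta)/c$ and $\beta=\theta-c(1-\theta)$. These vanish at $\theta=1/(1+c)$ and $\theta=c/(1+c)$ respectively. The two values differ because $c\ne1$, and $s<0$ between them. So we can choose distinct $\theta_1,\theta_2$ with $-\nu^2/(1-\nu^2)<s<0$.

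The first polynomial then has simple imaginary roots. The second, as a quadratic in $k^2$, is negative at $k^2=-\nu$ and positive at $k^2=0$. It therefore has two distinct negative roots.

(ii) For $T$, the two matrices are linearly independent because $c\ne1$. They span the off-diagonal matrices, which generate $\mathfrak{sl}(2,\mathbb R)$.

For $S$, we first show that the action on $\mathbb C^4$ is irreducible. Let $V_j$ be the $(\xi_j,\eta_j)$-plane. The difference $X^+-X^-$ preserves both planes. It is nonzero nilpotent on $V_1$ and invertible on $V_2$. So any common invariant subspace has the form $W_1\oplus W_2$ with $W_j\subset V_j$.

The parts of $X^+$ that map $V_1\to V_2$ and $V_2\to V_1$ are
$$(\xi_1,\eta_1)\mapsto(-\xi_1,-\nu\eta_1),\qquad(\xi_2,\eta_2)\mapsto(\nu\xi_2,\eta_2).$$
Both are invertible, so $\dim W_1=\dim W_2$. If this dimension were $1$, then $W_1$ would be the $\xi_1$-axis and $W_2$ the $\xi_2$-axis. But the $\xi_2$-axis is not invariant under $X^+-X^-$. This proves irreducibility.

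An irreducible subalgebra of $\mathfrak{sp}(4,\mathbb C)$ is semisimple. By the list of four-dimensional irreducible representations, it is either $\mathfrak{sp}(4,\mathbb C)$ or $\mathfrak{sl}(2,\mathbb C)$ acting on binary cubics. (The representation $\mathbb C^2\otimes\mathbb C^2$ of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ is orthogonal, not symplectic.) On binary cubics every element has eigenvalues of the form $\pm k,\pm3k$. This is excluded, because $X^+$ has $s=1$ and characteristic polynomial $(k^2-1)^2$. ∎

Call a block *high* if its degree exceeds $n_1$. Below, $\mathcal A$ is always a finite set of high blocks, and $G_{\mathcal A}=\prod_{a\in\mathcal A}Sp(2d_a,\mathbb R)$.

**Lemma 4.** *For every block $b\notin\mathcal A$, the two elements $(X_a^\pm)_{a\in\mathcal A\cup\{b\}}$ generate the Lie algebra of $G_{\mathcal A}\times H_b$.*

*Proof.* Start with $b$ and add the blocks of $\mathcal A$ one at a time. When $a$ is added, the generated algebra projects onto the previous direct sum and onto the simple algebra $\mathfrak h_a$. By Goursat's lemma, it is either the full direct sum or the graph of a homomorphism onto $\mathfrak h_a$.

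In the second case, the images of the previous summands are commuting ideals of $\mathfrak h_a$, so exactly one is nonzero. This gives a surjection $\mathfrak h_{a'}\to\mathfrak h_a$ with $a'\ne a$ and $X_{a'}^+\mapsto X_a^+$.

The largest eigenvalue of $\operatorname{ad}X^+$ on the full symplectic algebra of a block is twice the largest exponent of that block. So the largest exponent of $a'$ is at least that of $a$. Hence $\deg a'\ge\deg a-1\ge n_1$.

By Lemma 3, $\mathfrak h_{a'}$ is then a full symplectic algebra, so the surjection is an isomorphism. Thus $a$ and $a'$ have the same dimension and the same largest exponent. This forces $a=a'$, a contradiction. ∎

Call a stack *$\mathcal A$-quiet* if, for every $b\notin\mathcal A$ and every $\delta\in[0,1]$, the map $\Phi_{b,\delta}$ is defined on $\{\|w\|\le1\}$ and maps this ball into itself. Concatenation preserves this property, and so does enlarging $\mathcal A$.

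**Lemma 5.** *For every $g\in G_{\mathcal A}$ there is an $\mathcal A$-quiet stack, containing a negative layer, such that $(\Pi_a(0))_{a\in\mathcal A}=g$.*

*Proof.* All matrices are written in the coordinates (7).

*Step 1: controllability.* A *word* is a stack with an even number $m$ of layers, alternately $C'$ and $(-c+i\delta)C'$. If its thicknesses are $h\in(0,\infty)^m$, its lossless transfer matrices are
$$W_b(h)=e^{h_1X_b^+}e^{h_2X_b^-}\cdots e^{h_mX_b^-}.$$
Put $W_{\mathcal A}=(W_a)_{a\in\mathcal A}$.

Fix $b\notin\mathcal A$ and consider the analytic map $(W_{\mathcal A},W_b):\mathbb R^m\to G_{\mathcal A}\times H_b$. Suppose its maximal rank $k$ is less than the dimension of the group. A small neighbourhood of a point of rank $k$ is mapped onto a $k$-dimensional submanifold. By Lemma 4, the two left-invariant vector fields cannot both be tangent to it everywhere. So appending two more factors increases the maximal rank.

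Since $\dim H_b\le10$, the map is a submersion almost everywhere when $m=2(\dim G_{\mathcal A}+10)$. This $m$ does not depend on $b$. Hence there is one word $h^0$ at which $(W_{\mathcal A},W_b)$ is a submersion for **every** $b\notin\mathcal A$. Any word beginning with $h^0$ has the same property.

The values of $W_{\mathcal A}$ on all words form a semigroup $\mathcal S$ with nonempty interior. Put $X^j=(\theta_jX_a^++(1-\theta_j)X_a^-)_{a\in\mathcal A}$ for $j=1,2$. By the Lie product formula, $\overline{\mathcal S}$ contains $e^{tX^j}$ for $t\ge0$. By Lemma 3(i), these elements lie in a compact group, so $\overline{\mathcal S}$ also contains $e^{tX^j}$ for $t<0$.

The elements $X^1,X^2$ generate the Lie algebra of $G_{\mathcal A}$, so $\mathcal S$ is dense. For any $g$, the open set $g(\operatorname{int}\mathcal S)^{-1}$ therefore meets $\mathcal S$. Hence $\mathcal S=G_{\mathcal A}$.

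*Step 2: a word that resonates only in $\mathcal A$.* Let $X_a^0$ be the matrix $X(1)$ for the tensor $C$. In a real symplectic eigenbasis it equals $\operatorname{diag}(\Delta,-\Delta)$ with $\Delta$ diagonal. Let $J_a$ be the standard symplectic matrix in that basis. Writing $J=(J_a)_{a\in\mathcal A}$ and $X^0=(X^0_a)_{a\in\mathcal A}$, we have
$$J^4=I,\qquad e^{LX^0}Je^{LX^0}=J\quad(L\in\mathbb R).\tag{11}$$

By Step 1 there is a word $h^1$, beginning with $h^0$, such that $W_{\mathcal A}(h^1)=J$. Let $\Sigma$ be a small connected neighbourhood of $h^1$ in $\{W_{\mathcal A}=J\}$. It is an analytic manifold, and $W_{\mathcal A}$ is a submersion at each of its points.

For each $b\notin\mathcal A$, the map $W_b:\Sigma\to H_b$ is a submersion at $h^1$. The analytic function $\Pi\mapsto\det\Pi_{11}$ on the connected group $H_b$ equals $1$ at the identity, so it vanishes on no open set. Thus $\det(W_b)_{11}$ is a nonzero analytic function on $\Sigma$. Choose $h^2\in\Sigma$ at which none of these countably many functions vanishes.

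*Step 3: making it quiet.* There are a compact neighbourhood $U$ of $h^2$ and a constant $K$ such that
$$|q_{\rm out}|+|p_{\rm in}|\le K(n+1)^K\big(|p_{\rm out}|+|q_{\rm in}|\big)\tag{12}$$
for all words in $U$, all $b\notin\mathcal A$ and all $\delta\in[0,1]$.

For large $n$ this is Lemma 1. For the finitely many remaining blocks it suffices, by compactness, that $\Pi_{11}$ be invertible. At $\delta=0$ this holds by Step 2 if $U$ is small. For $\delta>0$, a null vector would give a nonzero solution that is regular inside the stack and decaying outside it. This contradicts uniqueness in (1).

Now add a layer of $C$ of thickness $L$ on each side of the word. By (6), the constant in (12) is multiplied by at most $K(n+1)^2e^{-(n+1)L/2}$. Fix $L$ so large that the new constant is at most $\frac12$ for every $n$. If $q_{\rm in}=wp_{\rm in}$ with $\|w\|\le1$, then
$$|q_{\rm out}|+\tfrac12|p_{\rm in}|\le\tfrac12|p_{\rm out}|.$$
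So $\Phi_{b,\delta}(w)$ is defined and has norm at most $\frac12$. The padded words are therefore $\mathcal A$-quiet.

By (11) and the submersion property, their lossless transfer matrices fill a neighbourhood of $J$ in $G_{\mathcal A}$. Concatenations of four of them fill a neighbourhood of $J^4=I$. Further concatenations fill the connected group $G_{\mathcal A}$. ∎

## 5. Construction of the layering

**Lemma 6 (absorbing tails).** *Let $\omega_a\in\mathfrak H_a$ for $a\in\mathcal A$. There is an $\mathcal A$-quiet stack with $\Phi_{a,0}\circ\Phi_{a,0}=\mathrm{id}$ for $a\in\mathcal A$, whose periodic repetition down to the origin has reflection matrices $\hat w_b(\delta)$ satisfying*
$$\lim_{\delta\to0}\hat w_a(\delta)=\omega_a\quad(a\in\mathcal A),\qquad\|\hat w_b(\delta)\|\le1\quad(b\notin\mathcal A,\ 0<\delta\le1).$$

We call such a stack a *cell for $(\mathcal A,\omega)$*, and its periodic repetition the *tail*.

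*Proof.* The symplectic involution $w\mapsto-w^{-1}$ fixes $iI$ and has derivative $-\mathrm{id}$ there. The real symplectic group acts transitively on $\mathfrak H_a$. So Lemma 5 gives an $\mathcal A$-quiet stack, containing a negative layer, for which each $\Phi_{a,0}$ is an involution fixing $\omega_a$ with derivative $-\mathrm{id}$.

Let $b\notin\mathcal A$. Keep the first $k$ cells of the tail and fill the remaining ball with $C$. The reflection matrix is then $\Phi_{b,\delta}^{\,k}(0)$, which has norm at most $1$. Let $k\to\infty$ and apply Lemma 2.

Let $a\in\mathcal A$. By the implicit function theorem, for small $\delta>0$ the map $\Phi_{a,\delta}$ has a fixed point $w=w(\delta)\in\mathfrak H_a$, and $w(\delta)\to\omega_a$. We show that $w=\hat w_a(\delta)$.

Start from Cauchy data $(p,wp)$ at $t=0$ and solve (3) inward. The transfer matrix of a cell maps the graph of $w$ onto itself. Hence $\operatorname{Im}\xi^*\eta\ge0$ at every cell boundary. By (4),
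$$\delta\int_{\text{negative layers}}\mathcal L\,dt\le\operatorname{Im}p^*wp<\infty.$$

Since $Q>0$, the integral of $\mathcal L$ over one negative layer is the square of a norm on the finite-dimensional space of solutions in a cell. By periodicity and equivalence of norms, $\int_{-\infty}^0(|\xi|^2+|\xi'|^2)\,dt<\infty$.

The corresponding field therefore lies in $H^1(B_1)$. It is a weak solution across the origin, because a point has zero capacity. So the graph of $w$ lies in the graph of $\hat w_a(\delta)$, and the two matrices are equal. ∎

**Proposition 7.** *For each high block $b$, let $\Gamma_b$ be any real symmetric positive definite $d_b\times d_b$ matrix. Put $\Gamma_b=0$ for the other blocks. There are a layering and numbers $\chi_b(\delta)\in[0,1]$ such that*
$$\|w_b(\delta)-i\chi_b(\delta)\Gamma_b\|\le3\qquad\text{for all }b\text{ and all }\delta\in(0,1].\tag{13}$$
*Moreover, for each $b$ we have $\chi_b(\delta)=1$ for all sufficiently small $\delta$.*

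*Proof.* A *stage* consists of a set $\mathcal A$, an $\mathcal A$-quiet stack called the *head*, and a cell for some $(\mathcal A,\omega)$. Its layering is the head wrapped around the tail.

If $\Psi_{b,\delta}$ are the maps of the head, the reflection matrices of the stage are $w_b(\delta)=\Psi_{b,\delta}(\hat w_b(\delta))$. For $a\in\mathcal A$ they tend, as $\delta\to0$, to
$$\tau_a:=\Psi_{a,0}(\omega_a)\in\mathfrak H_a.$$
For $b\notin\mathcal A$ they have norm at most $1$, and we put $\tau_b=0$.

*Passing to a new stage.* Let $\mathcal A'\supset\mathcal A$, and let new targets $\tau_a'\in\mathfrak H_a$ be given for $a\in\mathcal A$. We require the step to be *short*: for each $a\in\mathcal A$ there is $\varrho_a>\operatorname{dist}(\tau_a',\tau_a)$ such that
$$\operatorname{dist}(w,\tau_a)<\varrho_a\ \Longrightarrow\ \|w-\tau_a\|\le1.$$

Put $\omega_a'=\Psi_{a,0}^{-1}(\tau_a')$ for $a\in\mathcal A$, and $\omega_b'=\frac i2I$ for $b\in\mathcal A'\setminus\mathcal A$. Choose a cell for $(\mathcal A',\omega')$. The new head is the old head followed inward by $2k$ old cells, with $k$ still to be chosen. It is $\mathcal A$-quiet, hence also $\mathcal A'$-quiet. Primes will denote the data of the new stage.

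At $\delta=0$ the old cell acts as an involution in each block of $\mathcal A$. So the new limits on $\mathcal A$ are the prescribed $\tau_a'$. For $b\in\mathcal A'\setminus\mathcal A$, the new limit lies in $\mathfrak H_b$ and has norm at most $1$.

By periodicity, the old layering is the new head wrapped around the old tail. So for $a\in\mathcal A$ and small $\delta$, nonexpansiveness gives
$$\operatorname{dist}(w_a'(\delta),\tau_a)\le\operatorname{dist}(\hat w_a'(\delta),\hat w_a(\delta))+\operatorname{dist}(w_a(\delta),\tau_a).$$
The right side **does not depend on $k$**. As $\delta\to0$ it tends to $\operatorname{dist}(\omega_a',\omega_a)=\operatorname{dist}(\tau_a',\tau_a)<\varrho_a$.

For small $\delta$ we also have $\|\hat w_b'(\delta)\|\le1$ for all $b\notin\mathcal A$. Since the new head is $\mathcal A$-quiet, $\|w_b'(\delta)\|\le1$ for these blocks. Hence there is $\delta'>0$, independent of $k$ and as small as we like, such that
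$$\|w_b'(\delta)-\tau_b\|\le1\qquad\text{for all }b\text{ and all }\delta\le\delta'.$$

Now choose $k$. By Lemma 2, a large $k$ makes $\|w_b'(\delta)-w_b(\delta)\|$ as small as we like, uniformly in $b$ and in $\delta\in[\delta',1]$.

*The sequence of stages.* Start with $\mathcal A=\emptyset$, and treat the high blocks one after another. For the next block $b$, first add it to $\mathcal A$ without changing the old limits. This gives it a limit $\tau\in\mathfrak H_b$ with $\|\tau\|\le1$.

Then move this limit along the segment from $\tau$ to $i\Gamma_b$, keeping the other limits fixed. The segment is compact in $\mathfrak H_b$, so finitely many short steps suffice. Each point $(1-\chi)\tau+i\chi\Gamma_b$ of the segment is within $1$ of $i\chi\Gamma_b$ in norm.

We obtain stages $j=0,1,2,\dots$ and numbers $1>\delta_0>\delta_1>\cdots\to0$ such that, for all $b$,
$$\|w_b^{j+1}(\delta)-\tau_b^j\|\le1\quad(\delta\le\delta_j),\qquad\|w_b^{j+1}(\delta)-w_b^j(\delta)\|\le2^{-j-1}\quad(\delta\ge\delta_j).\tag{14}$$
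Also $\|\tau_b^j-i\chi_b^j\Gamma_b\|\le1$ for some $\chi_b^j\in[0,1]$, and for each $b$ we may take $\chi_b^j=1$ for all large $j$.

*The limit.* Each head extends the previous one, and we choose the numbers $k$ so that their lengths tend to infinity. The union of the heads is then a layering of $B_1$. By Lemma 2, its reflection matrices are $w_b(\delta)=\lim_jw_b^j(\delta)$.

If $\delta_{j+1}<\delta\le\delta_j$, then (14) gives $\|w_b(\delta)-w_b^{j+1}(\delta)\|\le1$, and so $\|w_b(\delta)-\tau_b^j\|\le2$. Put $\chi_b(\delta)=\chi_b^j$. If $\delta>\delta_0$, then $\|w_b(\delta)\|\le\|w_b^0(\delta)\|+1\le2$, and we put $\chi_b(\delta)=0$. This proves (13). ∎

## 6. Proof of Theorem 1 and its corollary

For a high block $b$, define $\Gamma_b$ by letting $p^*\Gamma_bp$ be the energy in $B_{r_*}$ of the regular solution for $C$ with amplitude $p$ at $r=1$. This matrix is real, symmetric and positive definite. By (5),
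$$\|\Gamma_b\|\le K(n+1)^2r_*^{2n}.$$
Take the layering of Proposition 7. For a source $f$, put
$$\mathcal E(f)=\sum_{b,Y}p_{b,Y}^*\Gamma_bp_{b,Y}\in[0,\infty].$$

This sum is finite exactly when $F|_{B_1}$ extends to an $H^1(B_{r_*})$ solution. If an extension exists, its energy bounds the sum, by orthogonality. Conversely, suppose the sum is finite. The high components are $L^2$-orthogonal to rigid motions, so their series converges in $H^1(B_{r_*})$ by Korn's inequality. The finitely many other components are polynomials.

By (9) and (13),
$$\Big|E_\delta-\sum_{b,Y}\chi_b(\delta)\,p_{b,Y}^*\Gamma_bp_{b,Y}\Big|\le3\sum_{b,Y}|p_{b,Y}|^2<\infty.$$
The sum containing $\chi_b(\delta)$ is at most $\mathcal E(f)$. By Fatou's lemma it tends to $\mathcal E(f)$ as $\delta\to0$. This proves (a) and (b).

For $|x|\ge r_*^2$, (10) and (13) give
$$|v_\delta(x)|\le K\sum_{n\ge0}(n+1)^Kr_*^{2n}(r_1r_*^2)^{-n}=K\sum_{n\ge0}(n+1)^Kr_1^{-n}<\infty.$$
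This proves (c). ∎

*Proof of the corollary.* A source supported in $\{|x|>r_*\}$ falls under (a).

Now let $S=\operatorname{supp}f\subset\{1<|x|<r_*\}$ have connected complement, and suppose that an extension $\tilde F$ as in (a) exists. The set $B_{r_*}\setminus S$ is connected, so $\tilde F=F$ there by analyticity. Gluing $\tilde F$ to $F$ gives an entire solution that decays at infinity, and such a solution is zero. So $F=0$ off $S$, contrary to the hypothesis. Thus (b) applies.

Finally, the potential of a finite sum of point forces and dipoles is a locally integrable function. It vanishes off $S$ only if $f=0$. ∎

**Remark.** By Lemma 2 there is $\rho(\delta)>0$ such that replacing the layers inside $B_{\rho(\delta)}$ by a homogeneous core changes each $w_b(\delta)$ by at most $1$. The proof above is unaffected. So if the device may depend on $\delta$, as in [3], all conclusions of Theorem 1 hold for a core with finitely many shells. Only the truncation radius then depends on $\delta$.

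## 7. Proof of Theorem 2

(a) By Lemma 1 and the exponential decay of $p_{b,Y}$, the blocks of large degree contribute a bounded amount to (9).

Only finitely many components remain. Each contributes at most $|p_{b,Y}||q_{b,Y}|$, where $q_{b,Y}=w_b(\delta)p_{b,Y}$. The amplitude $q_{b,Y}$ is a fixed bounded linear function of the trace of $v_\delta$ on $\{|x|=R\}$. This gives the stated inequality.

(b) The incident fields in $T_1$ are rigid rotations, so $w_{T_1}=0$. By (9), it suffices to show that $|w_{T_n}(\delta)|\le Kn$ for $n\ge2$, uniformly in $\delta$.

Normalize $\mu=1$, so that $Q=n^2+n-2$. If $\delta^2\sqrt Q>3$, the bound follows from (8). So suppose that $\delta^2\sqrt Q\le3$.

For a solution in $H^1(B_1)$, put $H=|\eta|^2-Q|\xi|^2$. This function is continuous and integrable on $(-\infty,0)$. By (3),
$$H'=-3\big(|\eta|^2+Q|\xi|^2\big)+2Q\operatorname{Re}\big[(\bar z-z^{-1})\bar\xi\eta\big].$$
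Both $z=1$ and $z=-1+i\delta$ satisfy $|\bar z-z^{-1}|\le\delta^2$. So the last term is at most $\delta^2\sqrt Q\,(|\eta|^2+Q|\xi|^2)$, and $H'\le0$.

An integrable nonincreasing function on $(-\infty,0)$ is nonpositive. Hence $|\eta|\le\sqrt Q\,|\xi|\le(n+\frac12)|\xi|$ at $t=0$. By (7), with $N=2n+1$,
$$N^{1/2}|p|=|\eta+(n+2)\xi|\ge\tfrac32|\xi|,\qquad|q|\le|p|+N^{1/2}|\xi|\le(2n+2)|p|.$$
This is the required bound. ∎
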